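# When a learned order parameter locates the critical point of directed percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autoencoder studies of directed percolation estimate the critical point as the place where the mean latent variable of a snapshot rises fastest. We prove that this rule converges, and we determine how late the snapshot may be taken. On a periodic lattice of $V$ sites in any dimension, observed at a time $t\gg V^{3/2}$, the estimate tends to $p_c$ if and only if $\log t=o(V)$. The reason is a jump in the density whose slope is at least of order $\log(t/V^{3/2})$. Applying the rule to the square root of the mean latent variable removes the lower bound on $t$. The results cover a class of monotone encoders, which we show contains the optimally trained linear autoencoder with any number of input branches.

## I. Introduction

A critical point belongs to an infinite system, but every estimate of it comes from a finite one. A numerical method therefore needs a convergence theorem that says how the size and the observation time should grow.

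Unsupervised learning offers a simple method. Principal component analysis or an autoencoder compresses each configuration to one number, and the transition is placed where that number changes most rapidly. In equilibrium spin models this number is closely related to the order parameter [1–3].

Shen *et al.* applied the method to directed percolation (DP) [4]. Gao *et al.* [5] then replaced whole histories by single-time snapshots and fused several sizes or times in a multi-input network. The maximum of the first derivative of the mean latent variable gave them $p_c=0.6446$ in (1+1) dimensions and $0.29047$ in (2+1) dimensions. The accepted values are $0.644700$ and $0.287338$ [6]. Related work has examined covariance spectra, variational autoencoders and transformers [7–9].

These studies are numerical, and we know of no proof that the maximum-slope rule converges for DP. There are two obstacles. The order parameter is continuous, and in mean-field theory its slope is finite, so the existence of a transition does not force the steepest point to be critical. Also, the true steady state of a finite lattice is empty. The closest rigorous results describe the lifetime of a finite system at a fixed parameter [10–12], and do not control derivatives near $p_c$.

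In this paper we prove convergence in every dimension, including the two studied in Ref. [5], and find the sharp upper limit on the observation time. We also give a modified rule that converges throughout the range below this limit.

Section II defines the model and lists the known results that we use. Section III states and proves the theorems for one snapshot. Section IV treats the multi-input network.

## II. Model

Fix $d\ge1$ and $L\ge2$. Let $T=(\mathbb Z/L\mathbb Z)^d$ and $V=L^d$. Each point $(x,s)$ sends a bond to each of the $2^d$ points $(x+e,s+1)$ with $e\in\{0,1\}^d$. These bonds form *layer* $s$, and they are open independently with probability $p$. In the frame moving with velocity $u=(\frac12,\dots,\frac12)$, this is bond DP on the tilted square lattice for $d=1$ and on the body-centered cubic lattice for $d=2$.

Let $\xi_s^A$ be the set of sites reached at time $s$ by open paths from $A\subset T$, and put

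$$
f_s(A)=P(\xi_s^A\ne\emptyset),\qquad \rho_s=f_s(\{0\}),\qquad F_s=f_s(T),\qquad Q_s=1-F_s .
$$

The *snapshot* is $\xi_t=\xi_t^T$. Reversing paths shows that its mean density is $\rho_t$. Both $\rho_s$ and $F_s$ are polynomials in $p$, increasing in $p$ and decreasing in $s$. A prime denotes $d/dp$.

The Markov property gives the first two inequalities below. The third is a union bound over the site visited at time $n$:

$$
\rho_{m+n}\le\rho_mF_n,\qquad F_{m+n}\le F_mF_n,\qquad F_{2n}\le V\rho_n^2. \tag{1}
$$

By Russo's formula, $\rho_t'$ is the expected number of pivotal bonds. The open pivotal bonds lie on one path, so $p\rho_t'\le t\rho_t$. A union bound on the first step gives $\rho_t\le 2^dp\rho_{t-1}$. Hence

$$
\rho_t'\le \rho_t'/\sqrt{\rho_t}\le 2^d\,t\sqrt{\rho_{t-2}}. \tag{2}
$$

Write $\rho_s^\infty$ for the survival probability on $\mathbb Z^d$. It equals $\rho_s$ when $s<L$. The order parameter is $\theta=\lim_s\rho_s^\infty$, and $p_c=\inf\{p:\theta(p)>0\}$. We use three known facts about $\mathbb Z^d$.

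**(K1)** For $p<p_c$, $E|\xi_n^{\{0\}}|\to0$. For $p>p_c$, $\theta(p)\ge c(p-p_c)$ with a constant $c>0$ [13,14].

**(K2)** $\theta(p_c)=0$ [15,16].

**(K3)** For each $p>p_c$ there are $c,C>0$ such that

$$
P(\xi^A\text{ dies out})\le Ce^{-c|A|}\quad\text{for all finite }A,
$$

$$
P\big(\xi^{\{0\}}\text{ survives},\ x\in\xi_n^{\mathbb Z^d}\setminus\xi_n^{\{0\}}\big)\le Ce^{-cn}\quad\text{for }|x-nu|_\infty\le cn .
$$

For $d=1$, see Ref. [17]. For $d\ge2$, (K3) is the standard consequence of the block construction [15,16] and restart arguments [18]. It is written out for site percolation with arbitrary neighborhoods in Ref. [12], and Ref. [19] records the coupling estimate for bond percolation with another neighborhood. We need (K3) only in Lemma 4.

## III. Neural network based approach

### A. The rule and its range of validity

An encoder assigns a latent variable $\Phi(A)$ to a configuration $A$. Fix $\kappa\ge1$. We call $\Phi$ *admissible* if, after an affine change of the latent variable,

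$$
\Phi(\emptyset)=0,\qquad \frac1V\le\Phi(A\cup\{x\})-\Phi(A)\le\frac{\kappa}{V}\quad(x\notin A).
$$

Examples are networks of fixed depth with increasing leaky-ReLU activations and positive weights of bounded ratio within each layer. Section IV shows that optimal training makes a linear autoencoder admissible.

Let $M(p)=E\,\Phi(\xi_t)$. The monotone coupling in $p$ gives

$$
\rho_t\le M\le\kappa\rho_t,\qquad \rho_t'\le M'\le\kappa\rho_t'. \tag{3}
$$

Let $\hat p$ be any maximizer of $M'$ on $[0,1]$. This is the rule of Ref. [5], with the exact derivative in place of a fitted one. Let $\tilde p$ be any maximizer of $(\sqrt M)'$.

**Theorem 1.** *Fix $d$ and $\kappa$. Take any sequence of systems with $L,t\to\infty$ and admissible encoders.*

*(a) If $t/V^{3/2}\to\infty$, then $\hat p\to p_c$ if and only if $(\log t)/V\to0$.*

*(b) With no lower bound on the growth of $t$, $\tilde p\to p_c$ if and only if $(\log t)/V\to0$.*

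*(c) If $\log t\ge aV$ for a fixed $a>0$, then both estimates have lower limit at least*

$$
p(a)=\sup\{p:\theta(p)<1-e^{-a}\}>p_c .
$$

*If instead $L$ is fixed and $t\to\infty$, both estimates tend to $1$.*

In (1+1) dimensions, (a) asks for $t\gg L^{3/2}$. The measured dynamic exponent is $z\approx1.58$ [6], so this includes the times $t\gtrsim L^z$ usually associated with a steady state. In (2+1) dimensions it asks for $t\gg L^3$. Part (c) shows that a plateau of $\hat p$ as a function of $t$, such as the one averaged in Ref. [5], cannot last indefinitely.

The main step is the following estimate. It involves neither $p_c$ nor (K1)–(K3).

**Theorem 2.** *There are absolute constants $c,C>0$ such that, for all $d$, $L$ and $t\ge CV^{3/2}$, some $0\le p_1<p_2\le1$ satisfy*

$$
\rho_t(p_2)-\rho_t(p_1)\ \ge\ \max\Big\{(8V)^{-1/2},\ c\,(p_2-p_1)\log\frac{t}{V^{3/2}}\Big\}.
$$

### B. A jump in the density

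At the lifetime threshold of the torus, the density jumps by a small amount $R$. General sharp-threshold theorems [20] give a window of inverse logarithmic width, which may exceed $R$. Inequalities of Menshikov type [13,21] suggest a window of width $R$, which gives only a slope of order one. We obtain both gains together.

The first lemma slides one cluster against another until they touch. It is in the spirit of Durrett's bound on the edge speed [17].

**Lemma 1.** *We have*

$$
V\rho_t'\ \ge\ \sum_{s=0}^{t-1}\big(\rho_sF_{t-1-s}-\rho_{t-1}\big),
$$

*and every term of the sum is nonnegative.*

*Proof.* Nonnegativity follows from (1). Fix $s$, put $n=t-1-s$, and condition on $\xi_s^{\{0\}}=B\ne\emptyset$. Let $S$ be the set of sites at time $s+1$ that are connected to time $t$. It is independent of the earlier layers, and its law is translation invariant.

Put $B^+=B+\{0,1\}^d$. If $S$ meets $B^+$ but misses $\xi_{s+1}^{\{0\}}$, then some closed bond of layer $s$ is pivotal. The conditional probability of this event is

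$$
f_n(B^+)-f_{n+1}(B)\ge f_n(B^+)-f_n(B).
$$

Let $U=\{y:(B+y)\cap S\ne\emptyset\}$, and define $U^+$ in the same way from $B^+$. Translation invariance gives $f_n(B)=E|U|/V$ and $f_n(B^+)=E|U^+|/V$.

Now $U^+=U-\{0,1\}^d$ is strictly larger than $U$ unless $U$ is empty or equals $T$. Neither exception occurs when $S$ is nonempty and misses $B$. Therefore

$$
f_n(B^+)-f_n(B)\ge\frac{F_n-f_n(B)}V .
$$

Averaging over $B$ gives $(\rho_sF_n-\rho_{t-1})/V$. Sum over the layers and apply Russo's formula. ∎

A small increase of $p$ therefore almost reverses the first inequality in (1).

**Lemma 2.** *For $m\ge w\ge1$, $\delta>0$ and $p+\delta\le1$,*

$$
\rho_{m+w}(p+\delta)\ \ge\ \frac{\rho_m(p)F_{2w}(p)}{1+V/(w\delta)} .
$$

*Proof.* Apply Lemma 1 with $t=m+w+1$, keeping the $w$ terms with $m-w<s\le m$. This gives

$$
V\rho_t'\ge w(\rho_mF_{2w}-\rho_{m+w}).
$$

Integrate over $[p,p+\delta]$, using monotonicity and $\rho_t\le\rho_{m+w}$:

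$$
V\rho_{m+w}(p+\delta)\ge w\delta\,\big[\rho_m(p)F_{2w}(p)-\rho_{m+w}(p+\delta)\big].
$$

Rearranging proves the claim. ∎

The next lemma is related to the variance inequalities of Ref. [21]. Using entropy in place of variance gains a logarithm when extinction is rare.

**Lemma 3.** *For $0<p<1$ and $n\ge1$,*

$$
\rho_nF_{2n}'\ \ge\ Q_n\log(1/Q_{2n})-Q_{2n}.
$$

*Proof.* Reveal the bonds of layers $0,\dots,n-1$ one at a time, in order of layer. Let $G>0$ be the conditional probability that $\xi_{2n}=\emptyset$. It is a martingale starting from $Q_{2n}$.

Let $G^0$ and $G^1$ be its next values when the next bond $b$ is closed or open. Then $G^0-G^1$ is the conditional probability that $b$ is pivotal. This requires two events:

- The endpoint of $b$ is connected to time $2n$. This event is increasing and has conditional probability at most $\rho_n$.
- The process dies when $b$ is closed. This event is decreasing and has conditional probability $G^0$.

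The Harris inequality gives $G^0-G^1\le\rho_nG^0$.

Since $\log x\le x-1$ and $G\ge(1-p)G^0$, the expected increase of $G\log G$ in this step is at most

$$
\frac{p(1-p)(G^0-G^1)^2}{G}\le\rho_n(G^0-G^1).
$$

Let $g$ be the final value of $G$. Summing over the steps and using Russo's formula,

$$
E\big[g\log(g/Q_{2n})\big]\le\rho_nF_{2n}'.
$$

On the event $\xi_n=\emptyset$, which has probability $Q_n$, we have $g=1$. Everywhere else $g\log(g/Q_{2n})\ge-Q_{2n}$. ∎

*Proof of Theorem 2.* Put $K=\lfloor(t/V^{3/2})^{1/4}\rfloor$, which we may assume large, and $w=\lfloor t/(4K+2)\rfloor$. Then $(4K+2)w\le t\le10Kw$. Define $p_1$, $p_+$ and $R$ by

$$
Q_{4w}(p_1)=\frac2K,\qquad p_+=\min\Big\{p\ge p_1:Q_{2w}(p)\le\frac1{100K}\Big\},\qquad R=\rho_{2w}(p_+).
$$

By (1), $VR^2\ge F_{4w}(p_+)\ge1/2$.

*Height of the jump.* By (1) again,

$$
\rho_t(p_1)\le R(1-2/K)^K\le e^{-2}R .
$$

Set $\delta=100KV/w$ and $p_2=\min\{1,p_++10K\delta\}$. If $p_2<1$, apply Lemma 2 a total of $10K$ times, starting from $m=2w$ and $p=p_+$. This gives

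$$
\rho_t(p_2)\ge R\left(\frac{1-1/(100K)}{1+1/(100K)}\right)^{10K}\ge0.8R .
$$

The bound is trivial if $p_2=1$. Thus $\rho_t(p_2)-\rho_t(p_1)\ge R/2\ge(8V)^{-1/2}$.

*Width of the jump.* On $(p_1,p_+)$ we have $\rho_{2w}\le R$, $Q_{2w}>1/(100K)$ and $Q_{4w}\le2/K$. For large $K$, Lemma 3 gives

$$
RF_{4w}'\ge\frac{\log(K/2)}{100K}-\frac2K\ge\frac{\log K}{200K}.
$$

On this interval $F_{4w}$ increases by at most $2/K$, so $p_+-p_1\le400R/\log K$. Moreover,

$$
10K\delta\le\frac{10^4K^3V}{t}\le\frac{10^4}{K\sqrt V}\le\frac{2\cdot10^4R}{K}.
$$

Hence $p_2-p_1\le CR/\log K$. Since $\log K$ is comparable to $\log(t/V^{3/2})$, the theorem follows. ∎

### C. The slope away from the critical point

We must also exclude steep regions elsewhere. The next lemma adapts the usual arguments for finite volumes [10–12], including Mountford's idea of threading a one-dimensional process through the whole lattice. Let $\tau$ be the extinction time on $T$ starting from one site.

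**Lemma 4.** *For each $q\in(p_c,1)$ there are $c,C>0$ such that, for all $L$ and $1\le s\le t$,*

$$
P(s\le\tau\le t)\le Ce^{-cs}+Ct^2e^{-cV}.
$$

*This holds whenever the bonds are independent and each is open with probability at least $q$.*

*Proof.* Couple the bonds so that every $q$-open bond is open. We will fix a large integer $\ell$. By adjusting $C$, we may assume that $L$ is much larger than $\ell$.

*Blocks.* Cut each axis into an even number of intervals with lengths in $[\ell,2\ell]$. This gives $N\ge V/(2\ell)^d$ boxes. Order them in a cycle $B_i$, $i\in\mathbb Z/N\mathbb Z$, so that consecutive boxes share a face. Put $r=\lfloor\sqrt\ell\rfloor$ and $n=2\lceil2\ell/c\rceil$, with $c$ from (K3) at $q$.

For $i+j$ even, call the node $(i,j)$ *occupied* if $B_i+jnu$ contains at least $r$ particles at time $jn$. In that case select $r$ of them by a fixed rule. Call the node *bad* if their $q$-open descendants fail to occupy at least one of $(i\pm1,j+1)$.

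Given the past, a node is bad with probability at most $\varepsilon$, where $\varepsilon\to0$ as $\ell\to\infty$. We may compute on $\mathbb Z^d$, and three applications of (K3) suffice:

- Some selected particle survives, except with probability $Ce^{-cr}$.
- The descendants of every surviving selected particle agree with $\xi_n^{\mathbb Z^d}$ on both target boxes, except with probability $2r(2\ell)^dCe^{-cn}$.
- Split each target box into $r$ parts of at least $r$ sites. By path reversal, all parts meet $\xi_n^{\mathbb Z^d}$, except with probability $2rCe^{-cr}$.

The forward cone of a box over $n$ steps meets fewer than $\Delta$ other such cones, with $\Delta$ independent of $\ell$. Choosing disjoint cones level by level shows that any $m$ given nodes are all bad with probability at most $\varepsilon^{m/\Delta}$. Fix $\ell$ so that $4\varepsilon^{1/(4\Delta)}\le e^{-2}$.

*Contours.* Suppose $(0,0)$ is occupied. Let $W$ be the set of nodes reached from it by steps $(i,j)\to(i\pm1,j+1)$ out of nodes that are not bad. Every node of $W$ is occupied. Let $J$ be the first level containing no node of $W$.

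Suppose $J=j<\infty$. On the cylinder, surround each node of $W$ by a diamond of radius one. Consider the boundary of the complementary region that contains all large times. It is a closed curve of $m$ diagonal segments, and it reaches height $j$.

There are two cases. Either the curve passes through $(0,-1)$ and $m\ge2j$, or it winds around the cylinder and $m\ge N$. In both cases at least half of its segments are upper sides of diamonds. Each such side belongs to a bad node, so the curve specifies at least $m/4$ bad nodes. Counting curves gives

$$
P(J=j)\le\sum_{m\ge2j}e^{-2m}+N\sum_{m\ge N}e^{-2m}\le e^{-3j}+e^{-N}. \tag{4}
$$

*Restarts.* An attempt begins by choosing a living particle. With a fixed probability $c_0>0$, its whole cone is $q$-open for $2\ell$ steps. We then translate the boxes so that $B_0$ is filled, and run the block process. The attempt lasts $2\ell$ steps if the first stage fails, and $2\ell+nJ$ steps otherwise. When it ends, a new attempt begins if any particle remains.

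Call an attempt *short* if its first stage fails or $J\le N$. By (4), given the past, it is short with probability at most $1-c_0/2$. Also $P(J=j)\le2e^{-j}$ for $j\le N$. Hence, for some $a>0$,

$$
E\big[e^{a\cdot\text{duration}};\ \text{short}\mid\text{past}\big]\le1-c_0/4 .
$$

The total duration of the initial run of short attempts therefore has an exponential tail.

If $s\le\tau\le t$, then either this total is at least $s$, or one of at most $t$ attempts has $N<J\le t+1$. By (4), the second possibility has probability at most $Ct^2e^{-N}$. ∎

**Lemma 5.** *Let $L,t\to\infty$ with $\log t=o(V)$. Then $\rho_t(p)\to\theta(p)$ for each $p\ge p_c$. For each $\delta>0$, the functions $\rho_t'$ and $\rho_t'/\sqrt{\rho_t}$ stay uniformly bounded on $|p-p_c|\ge\delta$.*

*Proof.* For fixed $s$ we eventually have

$$
0\le\rho_s^\infty-\rho_t=P(s<\tau\le t).
$$

Letting $s\to\infty$ afterwards proves convergence, by Lemma 4 above $p_c$ and by (K2) at $p_c$.

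For $p\le p_c-\delta$, use (K1) to choose $n$ with $E|\xi_n^{\{0\}}|\le1/2$. For $L>n$, iteration gives $\rho_t\le2^{-\lfloor t/n\rfloor}$. By (2), both functions tend to zero uniformly.

Now let $p\ge q=p_c+\delta$, where we may assume $q<1$. Whether a bond is pivotal does not depend on its own state, so we may give that one bond the probability $q$. If it lies in layer $s$ and is closed and pivotal, then $s<\tau\le t$. At most $2^d(s+1)^d$ bonds of that layer can be pivotal. Lemma 4 gives

$$
\rho_t'(p)\le\frac{2^dC}{1-q}\sum_{s<t}(s+1)^d\big(e^{-cs}+t^2e^{-cV}\big),
$$

which is bounded. Finally, $\rho_t(p)\ge\rho_t(q)\to\theta(q)>0$. ∎

### D. Proof of Theorem 1

Suppose $\log t=o(V)$. By (3) and Lemma 5, both $M'$ and $(\sqrt M)'$ are bounded outside any neighborhood of $p_c$. It suffices to show that their maxima diverge.

In (a), this follows from Theorem 2 and (3). In (b), fix a small $\epsilon>0$. By (3), Lemma 5, (K1) and (K2),

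$$
\liminf\frac{\sqrt{M(p_c+\epsilon)}-\sqrt{M(p_c)}}{\epsilon}\ \ge\ \frac{\sqrt{\theta(p_c+\epsilon)}}{\epsilon}\ \ge\ \sqrt{c/\epsilon}. \tag{5}
$$

Since $\epsilon$ is arbitrary, the maximum diverges.

For (c), note that $\theta$ is right continuous, being a decreasing limit of continuous increasing functions. Thus (K2) gives $p(a)>p_c$.

Fix $p<p(a)$ and choose $s$ such that $1-\rho_s^\infty(p)=e^{-b}$ with $b<a$. For $L>s$, the Harris inequality gives $Q_s\ge e^{-bV}\ge t^{-b/a}$. By (1),

$$
\rho_{t-2}(p)\le\exp\big(-\lfloor(t-2)/s\rfloor\,t^{-b/a}\big).
$$

By (2) and (3), both slopes tend to zero uniformly on $[0,p]$. Their maxima on $[0,1]$ are at least $1$, because $M(0)=0$ and $M(1)\ge1$. Both estimates therefore eventually exceed $p$.

For fixed $L$, the same argument works for every $p<1$, using $Q_1(p)>0$. Finally, applying (c) along a subsequence proves the "only if" statements in (a) and (b). ∎

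The argument in (5) also gives $\hat p\to p_c$ without the lower bound on $t$, provided $\theta(p)/(p-p_c)$ is unbounded near $p_c$. The measured exponents $\beta<1$ suggest that this holds for $d\le3$, but we do not prove it.

### E. Finitely many snapshots

The exact mean is not needed. Take a uniform grid on $[0,1]$ with spacing $h\le(\sqrt V\log t)^{-1}$. At each grid point, average a fixed admissible $\Phi$ over $n\ge\kappa^2h^{-2}\log(1/h)$ independent snapshots. Return the midpoint of a cell with the largest increase.

**Corollary.** *If $L\to\infty$, $t/V^{3/2}\to\infty$ and $\log t=o(V)$, this estimate converges to $p_c$ in probability.*

*Proof.* By Hoeffding's inequality, all averages are within $h$ of $M$, except with probability at most $2(1+1/h)h^2\to0$. Every difference quotient is then in error by at most $2$.

Let $D=\rho_t(p_2)-\rho_t(p_1)$, with $p_1,p_2$ from Theorem 2. Then $h\le\sqrt8D/\log t$. The cells meeting $[p_1,p_2]$ thus have total length at most $CD/\log(t/V^{3/2})$, so one of them has a diverging quotient. By Lemma 5, cells outside a fixed neighborhood of $p_c$ have bounded quotients. ∎

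With $t=V^2$, for example, the whole procedure can be run at a cost polynomial in $L$.

## IV. Multi-input branch autoencoder network

Following Ref. [5], let the network receive $k$ snapshots $\xi^{(i)}$ at a common $p$, with volumes $V_i$, times $t_i\ge2$ and mean densities $\rho^{(i)}$. Snapshots of different sizes are independent given $p$. Those of equal size may come from one trajectory.

Call the encoder admissible if it vanishes on empty inputs and there are weights $a_i>0$ with $\sum_i a_i=1$ such that adding a particle to branch $i$ raises $\Phi$ by an amount between $a_i/V_i$ and $\kappa a_i/V_i$.

**Proposition.** *Draw $p$ from any distribution on $(0,1)$ that is not a point mass. Consider a linear autoencoder with biases and one latent unit that minimizes the expected squared reconstruction error. Up to an affine change, its latent variable is*

$$
\Phi=\sum_{i=1}^k a_i\,\frac{|\xi^{(i)}|}{V_i},\qquad a_i>0,\quad\sum_i a_i=1 .
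$$

*It is therefore admissible with $\kappa=1$.*

*Proof.* The optimal latent variable is the projection of the occupation vector $X$ onto a leading eigenvector of its covariance matrix [22]. For sites $x$ and $y$ in branches $i$ and $j$,

$$
\operatorname{Cov}(X_x,X_y)=E\operatorname{Cov}(X_x,X_y\mid p)+\operatorname{Cov}\big(\rho^{(i)}(p),\rho^{(j)}(p)\big).
$$

The first term is nonnegative by the Harris inequality. The second is positive because both densities increase strictly with $p$. By the Perron–Frobenius theorem, the leading eigenvector is unique up to scale and has positive entries.

Translating all snapshots of one size together preserves the law of $X$, so it fixes this eigenvector. The eigenvector is therefore constant on each branch. ∎

Translation invariance was used to interpret principal components of spin models in Ref. [3]. Here positivity identifies the leading component exactly.

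**Theorem 3.** *Fix $d$, $k$ and $\kappa$, and use admissible encoders. Suppose every branch has $V_i,t_i\to\infty$ and $\log t_i=o(V_i)$. Then $\tilde p\to p_c$. If also every $t_i/V_i^{3/2}\to\infty$, then $\hat p\to p_c$.*

*If instead the sizes are fixed and all $t_i\to\infty$, both estimates tend to $1$.*

*Proof.* Inequality (3) holds with $\sum_i a_i\rho^{(i)}$ in place of $\rho_t$. In particular,

$$
(\sqrt M)'\le\frac\kappa2\sum_i\frac{(\rho^{(i)})'}{\sqrt{\rho^{(i)}}}.
$$

Lemma 5 bounds both slopes away from $p_c$. The mixture tends to $\theta$ on $[p_c,1]$, so (5) is unchanged. Some branch has $a_i\ge1/k$, and Theorem 2 for that branch makes $\max M'$ diverge. The last assertion follows by applying the proof of Theorem 1(c) to each branch. ∎

Thus fusing sizes preserves convergence, but it does not by itself extrapolate to infinite volume.

## V. Conclusion

We have proved that the maximum-slope rule for single-time snapshots converges to the critical point of DP in every dimension when $t\gg V^{3/2}$ and $\log t=o(V)$. The second condition is necessary. The square-root rule needs only that condition and $L,t\to\infty$. Both conclusions hold for the optimally trained linear multi-input autoencoder.

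Three questions remain open here. The results are asymptotic, with large constants and no rate for $|\hat p-p_c|$, so they do not certify the digits reported in Ref. [5]. For nonlinear networks, admissibility is a hypothesis, and we have not shown that training enforces it. For $t=O(V^{3/2})$, we have proved unconditional convergence only for the square-root rule.

## VI. Data sets

No data were generated and no simulations were run.
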